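# Computational Complexity of Forced Differential Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawamura, Ota, Rösnick and Ziegler constructed polynomial-time computable functions $g$ for which the solution of $h(0)=0$, $h'(t)=g(t,h(t))$ is $\mathsf{PSPACE}$-hard (with $g$ of class $\mathrm C^1$) or hard for the counting hierarchy (with $g$ of class $\mathrm C^k$). We show that such hardness already occurs in $h'=\varphi(h)+a(t)$, where $\varphi$ is prescribed and only the smooth forcing term $a$ may be chosen. We determine the complexity for every polynomial-time computable, piecewise analytic $\varphi$. It is $\mathsf{PSPACE}$ if $\varphi$ has a corner, $\#\mathsf P$ if $\varphi$ is analytic, and counting of logarithmic depth in all other cases. In particular, $h'=|h|+a(t)$ can have a $\mathsf{PSPACE}$-hard solution. We also obtain $\mathsf{PSPACE}$-hardness with an almost Hölder continuous $\varphi'$, and hardness for the counting hierarchy with $\varphi$ of class $\mathrm C^\infty$.

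## 1. Introduction

Fix a Lipschitz continuous function $\varphi\colon[-1,1]\to\mathbf R$. This paper concerns the initial value problem
$$h(0)=0,\qquad Dh(t)=\varphi(h(t))+a(t),\qquad t\in[0,1],\tag{1}$$
whose solution is required to stay in $[-1,1]$. If $\varphi$ and the *forcing term* $a$ are polynomial-time computable, how hard can $h$ be, and how does the answer depend on $\varphi$?

For the general equation $Dh(t)=g(t,h(t))$ with polynomial-time computable, Lipschitz continuous $g$, the solution is polynomial-space computable (Ko [12]) and can be $\mathsf{PSPACE}$-hard (Kawamura [9]). Kawamura, Ota, Rösnick and Ziegler [11] studied functions $g$ of class $\mathrm C^{(\infty,k)}$, that is, infinitely differentiable in $t$ and $k$ times continuously differentiable in the second variable. They proved that $h$ can be $\mathsf{PSPACE}$-hard when $k=1$, and hard for the counting hierarchy $\mathsf{CH}$ for each $k$.

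These proofs design a new function $g(t,\cdot)$ for every step of the simulated computation, and the resulting equations have been described as artificial [10]. For fixed equations in which only the input varies, $\#\mathsf P$-hardness is known for integration [8] and for linear equations [3, 7].

We show that a single break in an otherwise analytic $\varphi$ produces the full hardness. Call $\varphi$ *piecewise analytic* if $[-1,1]$ can be divided into finitely many closed intervals such that the restriction of $\varphi$ to each extends analytically to a neighbourhood of it. Let $\mathsf{CH}_{\log}$ be the class defined by logarithmically many nested countings (Section 2), so that $\mathsf{CH}\subseteq\mathsf{CH}_{\log}\subseteq\mathsf{PSPACE}$.

**Table 1.** The complexity of (1) for piecewise analytic $\varphi$.

| Assumption on $\varphi$ | Examples | Class $\mathcal C_\varphi$ |
|---|---|---|
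| not of class $\mathrm C^1$ | $\lvert y\rvert$, $\max(y,0)$ | $\mathsf{PSPACE}$ |
| of class $\mathrm C^1$, not analytic | $-y\lvert y\rvert$, $\lvert y\rvert^3$ | $\mathsf{CH}_{\log}$ |
| analytic | $y^2$, $\sin y$ | $\#\mathsf P$ |

**Theorem 1.** *Let $\varphi$ be any polynomial-time computable, piecewise analytic function, and let $\mathcal C_\varphi$ be as in Table 1.*

1. *There is a polynomial-time computable $a$ of class $\mathrm C^\infty$ for which (1) has a $\mathcal C_\varphi$-hard solution.*
2. *For every polynomial-time computable $a$, any solution of (1) is computable in polynomial time with an oracle in $\mathcal C_\varphi$.*

Thus Kawamura's theorem holds with $g(t,y)=|y|+a(t)$, and Theorem 2 of [11] holds with $g(t,y)=|y|^{2k+1}+a(t)$. The construction in [11] already handles logarithmically many counting quantifiers. What is new in our lower bound is that the dependence on $y$ is given in advance and does not vary with time.

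A piecewise analytic $\varphi$ of class $\mathrm C^1$ falls under the second row of the table. By using infinitely many rounded corners, we strengthen Theorem 1 of [11] in both the form and the smoothness of the equation.

**Theorem 2.** *Let $0<\beta<1$. There are polynomial-time computable functions $\varphi$ of class $\mathrm C^1$ and $a$ of class $\mathrm C^\infty$ such that (1) has a $\mathsf{PSPACE}$-hard solution and*
$$|D\varphi(x)-D\varphi(y)|=\mathrm O\bigl(2^{-l^\beta}\bigr)\quad\text{whenever } |x-y|\le2^{-l},\ l\ge1 .$$
*If $D\varphi$ is instead required to be Hölder continuous, then $\mathsf{PSPACE}$-hardness is impossible unless $\mathsf{PSPACE}=\mathsf{CH}_{\log}$.*

The same argument reaches the infinitely differentiable case, which was left open in [11], without leaving the form (1).

**Theorem 3.** *There are polynomial-time computable $\varphi$ and $a$, both of class $\mathrm C^\infty$, for which (1) has a $\mathsf{CH}$-hard solution.*

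From [9, 11] we take the idea of storing successive levels of a computation at decreasing scales. Those proofs undo a step by changing the sign of $g$, which is impossible in (1). Indeed, if $\varphi$ is convex, then $h(t)$ is a convex increasing function of each earlier value, so a nonlinear step can never be undone. We arrange instead that the accumulated distortion is independent of the data, and we compute in the distorted coordinate.

Several ingredients are familiar from elsewhere. Intermediate results are erased as in Bennett's reversible computation [2]. We gain control by linearizing along a nontrivial loop, as in Coron's return method [4]. Approximation of maps by flows with a fixed nonlinearity has been studied with richer controls, for example in [5]. The upper bounds use Newton's method for differential equations [1] and the Chen–Fliess series [6].

**Notation.** We write $D$ for differentiation, $y_+=\max(y,0)$ and $[N]=\{0,\dots,N-1\}$. Logarithms are binary, and vectors carry the maximum norm. In Sections 4.1 and 4.2, juxtaposition and powers of maps denote composition. A holomorphic function is *real* if it takes real values at real points.

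## 2. Counting Circuits

A *counting circuit* of width $N=2^n$ and depth $d$ has gates $b\in[N]$ at each level $i=0,\dots,d$. It is described by Boolean circuits for three $\{0,1\}$-valued functions $H_0(b)$, $W_i(b,c)$ and $G_i(b,m)$. The values of the gates at levels $i\ge1$ are
$$H_i(b)=G_i\bigl(b,m_i(b)\bigr),\qquad m_i(b)=\sum_{c\in[N]}W_i(b,c)H_{i-1}(c),$$
and the output is $H_d(0)$. Dummy gates and copying levels allow us to increase the width and the depth.

A language $L$ is in $\mathsf{CH}_{\log}$ if from a string $u$ we can compute in polynomial time the description of a counting circuit of depth $\mathrm O(\log|u|)$ with output $L(u)$.

A formula preceded by $d$ counting quantifiers gives a counting circuit of depth $d$, whose gates at level $i$ are the assignments to the variables still free after $i$ quantifiers. For fixed $d$, evaluating such formulas is complete for the $d$th level of $\mathsf{CH}$ [16, Theorem 7]. So constant depth suffices for $\mathsf{CH}$. Quantified Boolean formulas show likewise that polynomial depth suffices for $\mathsf{PSPACE}$. Depth-first evaluation gives $\mathsf{CH}_{\log}\subseteq\mathsf{PSPACE}$.

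**Lemma 4.** *Let $b,y$ range over $\{0,1\}^p$. Suppose that a $p$-bit integer $F(b,y)$ is computed from $b$, $y$ and the values of $p$ top-level gates of a counting circuit, whose addresses are computed from $b$ and $y$. Suppose that these computations, and a function $R$ with $p$-bit values, take time polynomial in $p$. Then three further levels, of width $2^{\mathrm O(p)}$ and describable in time polynomial in $p$, compute all bits of all the numbers $R(b,\sum_yF(b,y))$.*

*Proof.* By adding a constant we may assume $F\ge0$. The first new level holds the old values and their negations. The second has a gate for each $(b,y,g,j)$, where $g$ is a guess of the $p$ values and $j\in[2^{p+1}]$. This gate counts the correctly guessed values. It outputs $1$ if all are correct and $j$ is less than the value of $F$ computed from $g$. For each $b$, exactly $\sum_yF(b,y)$ of these gates output $1$. The third level counts them and applies $R$. ∎

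In particular, $\mathsf{CH}_{\log}$ is closed under polynomial-time Turing reductions. To see this, place the circuits for all possible queries side by side, and count the lists $y$ of oracle answers that are correct and lead to acceptance.

## 3. Computing with Real Functions

We use the standard model [13]. A function on a compact interval is *polynomial-time computable* if it has a polynomial modulus of continuity and can be evaluated at rational points, with error $2^{-p}$, in time polynomial in $p$ and the length of the point. Computation with an oracle is defined in the same way.

A string function $L$ *reduces* to $h$ if from $u$ we can compute in polynomial time a rational $t_u$ and a precision $p_u$ (in unary) such that $L(u)$ is recoverable in polynomial time from any $2^{-p_u}$-approximation of $h(t_u)$. This is a special case of the reductions in [9, 11]. We call $h$ *$\mathcal C$-hard* if all members of $\mathcal C$ reduce to it.

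We use the following known facts.

**A smooth step.** There is a $\mathrm C^\infty$ function $f\colon\mathbf R\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, such that $f$ and $Df$ are polynomial-time computable and $|D^jf|\le2^{\mathrm{poly}(j)}$ ([13, Lemma 3.6]; see also [11, Section 4.2]).

**Taylor coefficients.** An analytic function on a compact interval is polynomial-time computable if and only if its sequence of Taylor coefficients at a rational point is [14, 15]. Hence the analytic extensions of the pieces of $\varphi$ in Theorem 1 are polynomial-time computable.

Suppose that two different pieces $\varphi_-$ and $\varphi_+$ meet at $y_*$. Their difference vanishes there to some finite order $k\ge1$, which we call the *order* of the break. The point $y_*$ is a simple zero of $D^{k-1}(\varphi_+-\varphi_-)$. So $y_*$ and the Taylor coefficients of $\varphi_\pm$ at $y_*$ are polynomial-time computable.

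**Operations on holomorphic functions** (see [10] for a uniform treatment of such computations). Let $F$ be holomorphic and bounded by $2^q$ on a disc of radius at least $2^{-q}$. On a concentric disc smaller by a fixed factor, its Taylor polynomial of degree $\mathrm O(p+q)$ has error $2^{-p}$. Conversely, this polynomial can be recovered from values of $F$, since the trapezoidal rule for Cauchy's integral converges geometrically. Given such margins, the following operations take time $\mathrm{poly}(p+q)$ and lose $\mathrm{poly}(q)$ bits of precision:

- differentiation and composition;
- locating, by a contour integral, the only zero inside a circle around which $|F|\ge2^{-q}$, and hence inverting a map close to the identity;
- solving a holomorphic differential equation on a disc where Picard iteration contracts by a fixed factor.

## 4. Proofs of the Theorems

In Section 4.1 we study an *excursion*, a short piece of forcing that pushes trajectories towards a break of $\varphi$ and pulls them back. We show that its effect on the trajectories that cross the break can be tuned very precisely. In Section 4.2 we combine excursions into a block that evaluates all counting circuits of a given size. Section 4.3 joins the blocks and proves the lower bounds. Section 4.4 proves the upper bounds.

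### 4.1. Excursions across a break

Throughout Sections 4.1 and 4.2, assume that $\varphi(0)=0$, that $\varphi=\varphi_-$ on $[-\rho,0]$, and that $\varphi=\varphi_+$ on $[0,\rho]$. Here $\varphi_\pm$ are bounded holomorphic functions on $|y|\le\rho$ with polynomial-time computable Taylor coefficients, and
$$\varphi_+(y)-\varphi_-(y)=\sigma y^k+\mathrm O(y^{k+1}),\qquad\sigma\ne0,\quad k\ge1 .$$
Given $n\ge3$, $d\ge1$ and $q$, put
$$\gamma_0=n+3,\qquad\gamma_1=2k\gamma_0+4,\qquad\gamma_{i+1}=k\gamma_i+3\ \ (i\ge1),\qquad J=\gamma_{d+1}+1,$$
$$\tau=2^{-q},\qquad\delta_i=\tau^{\gamma_i},\qquad\varepsilon_i=\delta_{i+1}/\tau .$$
Thus $n,d,k\le J$. Also $\varepsilon_0=\tau^3\delta_0^{2k}$, and $\varepsilon_i=\tau^2\delta_i^k$ for $i\ge1$.

We write $X\lesssim Y$ if $|X|\le2^{\mathrm{poly}(J)}Y$. The polynomial may depend on $\rho$, $\sigma$ and the bound on $\varphi_\pm$, but not on $q$, $k$ or the level $i$. We assume $q\ge\pi(J)\ge4J$ for a polynomial $\pi$ that is chosen last. It is taken so large that all the implied factors and constants below are at most $\tau^{-1/10}$.

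**The shape of an excursion.** Time is divided into *slots* of length $6\tau$. Within a slot we write $t=\tau s$ with $s\in[-3,3]$.

Let $\nu=k\gamma_0$. From the polynomial steps $\int_0^xy^l(1-y)^l\,dy\big/\int_0^1y^l(1-y)^l\,dy$ we form two piecewise polynomials with values in $[0,1]$:

- $\omega$ is even, of class $\mathrm C^{n+1}$, equal to $0$ on $[-2,2]$ and to $1$ outside $(-3,3)$;
- $\chi$ is of class $\mathrm C^{\nu+n+1}$, equal to $1$ on $[-\frac7{16},\frac9{16}]$ and to $0$ outside $(-\frac34,3)$.

For $0\le j\le J$ define
$$\tilde w_j(y)=\frac{j!}{k!\,(j+\nu-k)!}\,D^\nu\bigl(\chi(y)y^{j+\nu-k}\bigr),\qquad w_j(s)=|s|\,\tilde w_j(s^2-1).$$
The function $w_j$ is even, of class $\mathrm C^{n+1}$, and supported in $\frac12\le|s|\le2$. It is a single polynomial on $[\frac34,\frac54]$. All these polynomials have degree $\mathrm{poly}(J)$ and rational coefficients with $\mathrm{poly}(J)$ bits.

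For any $F$ we have $\int F(s^2-1)w_j(s)\,ds=\int F(y)\tilde w_j(y)\,dy$. Integration by parts therefore gives
$$\int k\,(1-s^2+x)_+^{k-1}\,w_j(s)\,ds=x^j\qquad(|x|\le\tfrac14),\tag{2}$$
$$\int s^lw_j(s)\,ds=0\qquad(0\le l<2\nu).\tag{3}$$
In (2), $y_+^0$ means the indicator of $y>0$. In (3), the odd moments vanish by symmetry.

The parameter of an excursion is a vector $v=(v_0,\dots,v_J)$ with $|v|\le\kappa$. We choose $\kappa=2^{-\mathrm{poly}(J)}$ so that every polynomial piece of $\sum_jv_jw_j$, and its derivative, is bounded by $\frac1{100}$ for complex $|s|\le10$ and $|v|\le\kappa$. For $\delta\in\{\delta_0,\dots,\delta_d\}$ let
$$\zeta_v(s)=1-s^2+\sum_jv_jw_j(s),\qquad z=-\delta_0\,\omega+\delta\,(1-\omega)\,\zeta_v .$$
The *excursion of size $\delta$ with parameter $v$* is the slot with forcing $a=dz/dt-\varphi_-(z)$. The difference $\eta=h-z$ then satisfies
$$\frac{d\eta}{ds}=\tau\bigl(\varphi(z+\eta)-\varphi_-(z)\bigr).\tag{4}$$
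At both ends of the slot $z=-\delta_0$, and there we call $h+\delta_0$ the *state*. Let $T_v$ map the initial state to the final state.

Let $P_{v,s}(\xi)$ be the solution of (4) with $\varphi$ replaced by $\varphi_-$ and with $\eta(-3)=\xi$, and put $P_v=P_{v,3}$. These maps are holomorphic in $v$ and in $|\xi|\le\rho/4$. By Grönwall's inequality,
$$P_{v,s}(0)=0,\qquad DP_{v,s}-1\lesssim\tau,\qquad P_v-P_0\lesssim\delta.\tag{5}$$

**Lemma 5.** *Let $\mu=\sigma\tau\delta^k$. There is a real holomorphic function $\Phi(x,v)$ on $|x|\le\frac15$, $|v|\le\kappa$ with*
$$\Phi\lesssim1,\qquad\partial_{v_j}\Phi(x,0)-x^j\lesssim\tau,$$
*such that the following hold for real $v$, where $S_v(\xi)=\xi+\mu\,\Phi(\xi/\delta,v)$.*

1. *If $-\delta_0\le\xi\le-2\delta$, then $T_v(\xi)=P_v(\xi)$.*
2. *If $-\delta/5\le\xi\le\delta/5$, then $T_v(\xi)=P_vS_v(\xi)$.*

*Proof.* In the first case $z\le1.01\delta$ and $P_{v,s}(\xi)\le-1.9\delta$, so $h$ stays negative.

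For the second, substitute $\eta=P_{v,s}(\delta x)$ and let $Y(s,x)=(z(s)+P_{v,s}(\delta x))/\delta$, which is $h/\delta$. By (4), $x$ is constant while $Y\le0$. While $Y\ge0$ it satisfies
$$\frac{dx}{ds}=\frac\mu\delta\,\Gamma(s,x),\qquad\Gamma(s,x)=\frac{(\varphi_+-\varphi_-)(\delta Y(s,x))}{\sigma\delta^k\,DP_{v,s}(\delta x)}.\tag{6}$$
Let $U_\pm$ be the closed discs of radius $\frac14$ about $\pm1$. Since $z$ is a single polynomial on the real diameter of each, the functions $\zeta_v$, $Y$ and $\Gamma$ continue holomorphically in $s$ to $U_\pm$. For $s\in\Omega=[-2,2]\cup U_-\cup U_+$ and $|x|\le\frac12$, (5) and $\delta\le\tau$ give
$$Y-(\zeta_v+x)\lesssim\tau,\qquad\Gamma-(\zeta_v+x)^k\lesssim\tau.\tag{7}$$

For $|x_0|\le\frac14$, let $X(s)$ solve (6) on $\Omega$ with $X(0)=x_0$. Then $X(s)-x_0\lesssim\tau$. On the boundary of $U_\pm$ we have $|1-s^2|\ge\frac7{16}$. By Rouché's theorem, $Y(s,X(s))$ has exactly one zero $s_\pm$ in $U_\pm$, and this zero is holomorphic in $(x_0,v)$.

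Put $x_\pm=X(s_\pm)$. Since $x_--x_0\lesssim\tau$, the equation $x_-=x$ determines $x_0$ holomorphically for $|x|\le\frac15$. Define
$$\Phi(x,v)=\int_{s_-}^{s_+}\Gamma(s,X(s))\,ds .$$
Then $\Phi\lesssim1$ and $x_+=x+(\mu/\delta)\Phi(x,v)$.

For real $x$ and $v$, the points $s_\pm$ are real. Consider the path that equals $x$ before $s_-$, equals $X$ between $s_-$ and $s_+$, and equals $x_+$ afterwards. Along it, $Y>0$ for $|s|\le\frac34$ and $Y<0$ for $|s|\ge\frac54$. This follows from (7) when $|s|\le2$, and from $z\le-\delta$ when $|s|\ge2$.

By Rouché's theorem again, $s_+$ is the only zero in $U_+$ of each of $Y(s,X(s))$ and $Y(s,x_+)$, and similarly for $s_-$. So $Y$ is positive along the path exactly between $s_-$ and $s_+$. The path is therefore the true solution, which proves assertion 2.

Finally, let $\Phi^0(x,v)$ be the integral of $(\zeta_v+x)^k$ between the zeros of $\zeta_v+x$ in $U_-$ and $U_+$. On each disc we have $|\zeta_v(s)-\zeta_v(s')|\ge|s-s'|$, so by (7) these zeros differ from $s_\pm$ by $\lesssim\tau$. Hence $\Phi-\Phi^0\lesssim\tau$, and Cauchy's estimate gives the same bound for the $v$-derivatives at $v=0$. For real arguments, $\Phi^0=\int(\zeta_v+x)_+^k\,ds$. Thus $\partial_{v_j}\Phi^0(x,0)=x^j$ by (2), first for real $x$ and then for complex $x$. ∎

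We now use $v$ to prescribe the map. We need two kinds of real holomorphic maps.

- An *$i$-move* is a map $E$ on $|\xi|\le\delta_i/8$ with $|E(\xi)-\xi|\le\varepsilon_i$. It is an operation that we wish to perform.
- An *$i$-frame* is a map $\Theta$ on $|\xi|\le\delta_i/7$ with $\Theta(0)=0$ and $|D\Theta-1|\le\tau^{1/2}$. It is the coordinate in which we perform the operation.

**Lemma 6.** *Let $\delta=\delta_i$ and let $E$ be an $i$-move. In each of the following cases there is a dyadic vector $v$, $|v|\le\kappa$, for which the stated bound holds on $[-2\varepsilon_i,2\varepsilon_i]$.*

1. *If $i\ge1$ and $\Theta$ is an $i$-frame: $\ |S_v-\Theta S_0E\Theta^{-1}|\le\tau^J/4$.*
2. *If $i=0$: $\ |P_0^{-1}P_vS_v-S_0E|\le\tau^J/4$.*

*Proof.* In each case let $\tilde S_v$ be the first of the two maps and $S^*$ the second. For $|x|\le\frac1{10}$ put
$$\Psi(x,v)=\frac{\tilde S_v(\delta x)-S_0(\delta x)}\mu,\qquad\Psi^*(x)=\frac{S^*(\delta x)-S_0(\delta x)}\mu .$$
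Let $F(v)$ and $F^*$ be their vectors of Taylor coefficients at $x=0$ of orders $0,\dots,J$. Then $F(0)=0$. We will find a radius $r\le\kappa/4$ such that
$$|F^*|\le r/2,\qquad\|DF(v)-\mathrm{Id}\|\le\tfrac12\quad\text{for }|v|\le r.\tag{8}$$

*Case 1.* Lemma 5 and Cauchy's estimate give $DF(v)-\mathrm{Id}\lesssim\tau+|v|$ for $|v|\le\kappa/2$. With $y=\Theta^{-1}(\xi)$ we have
$$S^*(\xi)-\xi=\Theta(S_0E(y))-\Theta(y)=\bigl(1+\mathrm O(\tau^{1/2})\bigr)\bigl(E(y)-y+\mu\,\Phi(E(y)/\delta,0)\bigr).$$
Here $|E(y)-y|\le\varepsilon_i\lesssim\tau|\mu|$ and $E(y)-\xi\lesssim\tau^{1/2}\delta$. Hence $\Psi^*\lesssim\tau^{1/2}$, and (8) holds with $r=\tau^{1/4}$.

*Case 2.* We must show that the first variation of $P_v$ is negligible. The variational equation gives
$$\partial_{v_j}P_v(\xi)\big|_{v=0}=\tau\delta\int K(\tau s)\,w_j(s)\,ds,$$
where
$$K(\tau s)=\frac{DP_0(\xi)}{DP_{0,s}(\xi)}\Bigl(D\varphi_-\bigl(z+P_{0,s}(\xi)\bigr)-D\varphi_-(z)\Bigr).$$
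For $v=0$ and $|s|\le2$ we have $z=\delta-\delta\tau^{-2}t^2$. Since $\delta\le\tau^3$, this polynomial is $\mathrm O(\tau)$ on the complex disc $|t|\le1$. Thus, for $|\xi|\le\delta$, the solution of $d\eta/dt=\varphi_-(z+\eta)-\varphi_-(z)$ extends to a $t$-disc of constant radius. So does $K(t)$, with a constant bound.

By (3), we may subtract from $K$ its Taylor polynomial of degree $2\nu-1$ without changing the integral. The integral is therefore $\lesssim\tau^{2\nu}$. This is $\lesssim\tau|\mu|$, because $|\mu|=|\sigma|\tau^{\nu+1}$. Together with Lemma 5, it gives $DF(0)-\mathrm{Id}\lesssim\tau$.

Moreover $\Psi\lesssim\delta/|\mu|\lesssim\delta^{-k}$, so $DF(v)-DF(0)\lesssim\delta^{-k}|v|$ for $|v|\le\kappa/2$. Also $\Psi^*\lesssim\varepsilon_0/|\mu|\lesssim\tau^2\delta^k$. Hence (8) holds with $r=\tau\delta^k$.

In both cases, (8) makes $v\mapsto v-F(v)+F^*$ a contraction of the real ball $|v|\le r$. At its fixed point, $\tilde S_v-S^*$ vanishes to order $J+1$ at $0$ and is bounded by $1$ on $|\xi|\le\delta/10$. Since $2\varepsilon_i\le2\tau^2\delta$, Schwarz's lemma bounds it by $(20\tau^2)^{J+1}$ on $|\xi|\le2\varepsilon_i$. Replacing $v$ by a dyadic vector within $\tau^{J+1}$ adds an error $\lesssim\tau^{J+1}$. ∎

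### 4.2. Simulating counting circuits by excursions

Write $A_i$ and $R_i$ for the maps $P_0$ and $S_0$ that belong to the size $\delta_i$.

We need one more kind of slot. The *shift slot* has forcing $-\varphi_-(-\delta_0)+\lambda(1-\omega(s))/\tau$. Let $Z$ be its map on states, computed with $\varphi_-$ in place of $\varphi$. It is holomorphic with $DZ-1\lesssim\tau$, it fixes $0$ when $\lambda=0$, and $3\le\partial Z/\partial\lambda\le7$ at real points.

Since $A_0R_0(0)\lesssim\tau\delta_0$, we can fix $\lambda\lesssim\tau\delta_0$ so that $ZA_0R_0(0)=0$. For states in $[-\delta_0/2,\delta_0/2]$ the trajectory stays negative, so $Z$ is the true map of the slot.

Let $N=2^n$ and $M=2N^2$. The following maps will be the data-independent distortions. Put $B_0=ZA_0R_0$, and for $i\ge1$ put
$$Q_i=B_{i-1}^M\,B_0A_i\,B_{i-1}^M,\qquad\Theta_i=Q_i^{(N+1)^2},\qquad B_i(\xi)=B_0\bigl(\Theta_iR_i(\xi)-\Theta_iR_i(0)\bigr).\tag{9}$$
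Also let $L_0=2$ and $L_i=(N+1)^2(2ML_{i-1}+3)+2$. Then $L_i\le2N^{5i}\lesssim1$.

Each $B_i$ fixes $0$. When fully expanded, it is a composition of at most $3L_i$ maps, each of which is a translation or one of $Z$, $A_j$, $R_j$. Their derivatives are within a common bound $\theta\lesssim\tau$ of $1$ (for $R_j$, on $|\xi|\le\delta_j/6$). So every partial composition has derivative within $(1+\theta)^{3L_i}-1\lesssim\tau$ of $1$.

It follows by induction that $B_i$ is defined on $|\xi|\le\delta_i/5$, with $DB_i-1\lesssim\tau$ on $|\xi|\le\delta_i/6$. Indeed, each partial composition of the factors $B_{i-1}$, $B_0$, $A_i$ of $\Theta_i$ fixes $0$. It therefore maps the disc of radius $\delta_{i-1}/7$ into that of radius $\delta_{i-1}/6$, where the next factor is defined and obeys the derivative bound. In particular, these partial compositions are $(i-1)$-frames, and hence also $i$-frames.

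Say that a sequence of slots *leads* $\xi$ to $\xi'$ if there are states $\xi=\xi_0,\dots,\xi_L=\xi'$ such that the $l$th slot maps $\xi_{l-1}$ to within $\tau^J$ of $\xi_l$.

**Lemma 7.** *Let $b,b'$ be gates at level $i\le d$ of a counting circuit of width $N$, and let $E_{00},E_{01},E_{10},E_{11}$ be $i$-moves. There is a sequence of $L_i$ slots that leads each $\xi\in[-\varepsilon_i,\varepsilon_i]$ to $B_iE(\xi)$, where $E=E_{H_i(b)H_i(b')}$. Its construction uses no gate values above level $0$.*

We call this sequence a *routine of level $i$*.

*Proof.* For $i=0$, evaluate $H_0(b)$ and $H_0(b')$. Use the excursion of Lemma 6(2) for the resulting move, followed by the shift slot.

Let $i\ge1$. The routine makes one *pass* for each guess $(m,m')\in\{0,\dots,N\}^2$ of the two counts. The integer
$$\Delta=N^2\bigl(m_i(b)-m\bigr)^2+N^2\bigl(m_i(b')-m'\bigr)^2$$
is $0$ in exactly one pass and at least $N^2$ in the others. We have
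$$N^2\bigl(m_i(b)-m\bigr)^2=\sum_{c,c'\in[N]}\bigl(NW_i(b,c)H_{i-1}(c)-m\bigr)\bigl(NW_i(b,c')H_{i-1}(c')-m\bigr),$$
and likewise for $b'$. So $\Delta$ is a sum of $M$ terms. Each has the form $\Lambda(H_{i-1}(c),H_{i-1}(c'))$ for a known function $\Lambda$ with $|\Lambda|\le N^2$.

We keep the state in the form $\Theta(y)$, where the frame $\Theta$ is known and the *content* $y$ depends on the data. Initially $\Theta$ is the identity and $y=\xi$. A pass has four steps.

1. For each term of $\Delta$, call the routine of level $i-1$ for the gates $c,c'$, with the four moves
$$\eta\mapsto\Theta\bigl(\Theta^{-1}(\eta)-\Lambda(e,e')\,\delta_i\bigr),\qquad e,e'\in\{0,1\}.$$
Each call replaces the frame by $B_{i-1}\Theta$. Together the calls subtract $\Delta\delta_i$ from the content.
2. Make an excursion of size $\delta_i$. Take its parameter $v$ from Lemma 6(1), for the current frame and the move $E_{G_i(b,m)G_i(b',m')}$.
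3. Call a routine of level $0$ with all four moves equal to $A_iP_v^{-1}$.
4. Repeat step 1 with $-\Lambda$ in place of $\Lambda$, adding $\Delta\delta_i$ to the content.

We claim that, between passes, the content is $\xi$ until the correct guess is reached, and is $R_iE(\xi)$ afterwards. Both values are $\lesssim\tau\delta_i$.

If the guess is wrong, the state before step 2 lies in $[-\delta_0,-2\delta_i]$. By Lemma 5(1), the excursion merely applies $P_v$.

If the guess is correct, that state is $\Theta(\xi)\in[-2\varepsilon_i,2\varepsilon_i]$, and the move used in step 2 is $E$. By Lemmas 5(2) and 6(1), the excursion leads the state to $P_v\Theta(R_iE(\xi))$.

In both cases, step 3 replaces the outer factor $P_v$ by $B_0A_i$, which becomes part of the frame. Step 4 then cancels the change of content made in step 1. This proves the claim, and shows that each pass composes the frame with $Q_i$.

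After all passes the state is $\Theta_iR_iE(\xi)$. We finish with a routine of level $0$ whose moves are the translation by $-\Theta_iR_i(0)$. By (9), the result is $B_iE(\xi)$.

All the calls are legitimate. The states at which they start are $\lesssim\delta_i$. So are the displacements of their moves, using (5) for step 3. Finally, $\delta_i=\tau\varepsilon_{i-1}\le\tau\varepsilon_0$. ∎

**Lemma 8.** *For each $u\in\{0,1\}^n$, let a counting circuit of width $2^n$ and depth $d$ be given, with output $C(u)$ and with a description computable in time $\mathrm{poly}(n)$. For $q\ge\pi(J)$ there are a $\mathrm C^\infty$ function $a$ supported in $[0,\tau^{3/4}]$, and dyadic points $t_u$ in that interval, such that:*

1. *$|D^ja|\le\tau^{1/2}$ for $j\le n$;*
2. *the solution of (1) satisfies $|h(t_u)+\delta_0-C(u)\delta_{d+1}|\le\delta_{d+1}/8$;*
3. *$t_u$ can be computed, and $a$ evaluated with error $2^{-p}$, in time $\mathrm{poly}(p+q)$.*

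*For $\varphi(y)=y_+^k$, the polynomial $\pi$ and the time bound do not depend on $k$.*

*Proof.* **Construction.** In a first slot, use the forcing $dz/dt-\varphi_-(z)$, where $z=0$ for $s\le0$ and $z=-\delta_0\omega$ for $s\ge0$. Then $h=z$, and the slot ends in state $0$.

For each $u$ in turn, run two routines of level $d$, with $b=b'$ the output gate of the circuit for $u$. In the first, $E_{ee'}$ is the translation by $e\delta_{d+1}$. This leads $0$ to $B_d(C(u)\delta_{d+1})$, and we let $t_u$ be the time at which it ends. In the second, $E_{ee'}$ is the translation by $-B_d(e\delta_{d+1})$, which leads back to $0$. In a last slot, let $z$ retrace its path in the first slot.

There are $L\lesssim1$ slots, so the duration is $\lesssim\tau$. Over such a time the flow expands distances by a factor of at most $2$. The true states are therefore within $2L\tau^J\lesssim\tau\delta_{d+1}$ of the intended ones. Since $DB_d-1\lesssim\tau$, the left side of assertion 2 is $\lesssim\tau\delta_{d+1}$.

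**Smoothing.** The forcing constructed so far is of class $\mathrm C^n$ and piecewise analytic. Each piece, continued over an additional time $\tau$, has derivatives up to order $n+1$ that are $\lesssim\delta_0\tau^{-n-2}=\tau$. At a junction $t_0$ with left piece $a_-$ and right piece $a_+$, replace the forcing on $[t_0,t_0+\tau^J]$ by
$$a_-+f\bigl((t-t_0)/\tau^J\bigr)\,(a_+-a_-).$$
The result is of class $\mathrm C^\infty$. Since $a_+-a_-$ vanishes to order $n+1$ at $t_0$, each derivative of order $0,\dots,n$ changes by $\lesssim\tau^J$. This gives assertion 1 and preserves assertion 2.

**Computability.** The maps $P_v$, $S_v$, $Z$ and the number $\lambda$ are obtained by a bounded number of the operations of Section 3. The differential equations involved have a bounded number of pieces. On each piece the right-hand side extends holomorphically to $|s|\le10$ and is $\lesssim\tau$, so Picard iteration applies.

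Next we approximate the frames and the maps $B_i$, level by level. Suppose we have rational polynomials without constant term whose derivatives approximate those of $B_{i-1}$, $B_0$ and $A_i$ within $2^{-p}\le\tau$ on $|\xi|\le\delta_{i-1}/6$. A frame in a routine of level $i$ is a power of $Q_i$ followed by an initial part of $Q_i$. The same composition of the polynomials differs from it by $\lesssim2^{-p}$ on $|\xi|\le\delta_{i-1}/7$.

Since the constant terms vanish, the Taylor polynomial of degree $l$ of this composition can be found by repeated squaring, with $\mathrm O(n)$ truncated compositions. By Cauchy's estimate, all intermediate coefficients are at most $2^{\mathrm{poly}(q+l)}$. Each truncated composition thus magnifies rounding errors by at most $2^{\mathrm{poly}(q+l)}$, so polynomial working precision suffices.

Formula (9) now gives an approximation of $B_i$. We truncate and round it to size $\mathrm{poly}(p+q)$ before going to the next level. Each level loses $\mathrm{poly}(q)$ bits of accuracy, and there are $d\le q$ levels. So all frames and all $B_i$ can be evaluated in time $\mathrm{poly}(p+q)$.

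Given the index of a slot, the lengths $L_i$ let us find the chain of calls that contains it. The move relevant to an excursion is a translation, a translation conjugated by a frame, or a map $A_iP_v^{-1}$. In the last case, $v$ belongs to the preceding excursion, whose own move is of one of the first two kinds. Hence the move and the frame can be evaluated in polynomial time.

The parameter of the excursion is found by $\mathrm{poly}(q)$ steps of the contraction in Lemma 6. We define it to be the dyadic vector returned by this deterministic procedure, run at a fixed precision of $\mathrm{poly}(q)$ bits. The forcing in the slot is then given by an explicit formula, which proves assertion 3.

For $\varphi(y)=y_+^k$ we have $\rho=\sigma=1$ and $|\varphi_\pm|\le1$, so all the estimates and algorithms are uniform in $k$. ∎

### 4.3. The lower bounds

Let $d(n)\le n$ be a depth bound, to be chosen below. Read $u\in\{0,1\}^n$ as the padded description of a counting circuit of depth at most $d(n)$ and width at most $2^n$, and enlarge the circuit to exactly that size. Strings not of this form stand for a circuit with output $0$. We will always have $J\le\mathrm{poly}(n)$.

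Choose an integer $A$ with $n^A\ge\pi(J)$, let $n_1$ be a large power of two, and put
$$n_{j+1}=n_j^2,\qquad q_j=n_j^A .$$
Let $a_j$, $\tau_j$ and $J_j$ be the objects of Lemma 8 for $n_j$ and $q_j$. Since $q_{j+1}=q_j^2\ge4q_jJ_j$, we have
$$\tau_{j+1}\le\tau_j^{4J_j}.\tag{10}$$
Any description can be padded to one of the lengths $n_j$ at polynomial cost.

*Proof of Theorem 1(1).* **A break at the origin.** Suppose first that $\varphi(0)=0$ and that $\varphi$ has a break of order $k$ at $0$.

- If $k=1$, take $d(n)=n$. Then $J=\mathrm O(n)$, and $u\mapsto C(u)$ is $\mathsf{PSPACE}$-hard.
- If $k\ge2$, take $d(n)=\lceil\log n\rceil$. Then $J=\mathrm O(k^{d+1}n)$ is polynomial in $n$, and $u\mapsto C(u)$ is $\mathsf{CH}_{\log}$-hard by padding.

Define
$$a(t)=\sum_{j\ge1}a_j(t-2^{-n_j}).$$
The blocks have disjoint supports, and those for longer strings come earlier. By Lemma 8(1), every derivative of $a$ tends to $0$ as $t\to0$, so $a$ is of class $\mathrm C^\infty$ and flat at $0$. To evaluate $a$ with error $2^{-p}$, we may ignore the blocks with $q_j>2p+2$. Thus $a$ is polynomial-time computable.

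Before block $j$ we have $|a|\le\tau_{j+1}^{1/2}$. By (10) and Grönwall's inequality, $h$ enters the block with a value $\mathrm O(\tau_j^{J_j})$, and differs by that order from the solution in Lemma 8. Since $\tau_j^{J_j}=\tau_j\delta_{d+1}$, the value $h(2^{-n_j}+t_u)$ to precision $\delta_{d+1}/8$ determines $C(u)$. This precision has polynomially many bits. Also $|h|=\mathrm O(\tau_1^{1/2})$ throughout, which is as small as we wish.

**A break elsewhere.** In the first row of Table 1 there is a break of order $1$, and in the second there is one of order at least $2$. Let it be at $y_*\in(-1,1)$. On $[\frac12,1]$ we use the above construction for $\varphi(y_*+y)-\varphi(y_*)$, shifted in time, and add $-\varphi(y_*)$ to the forcing. It remains to bring $h$ to rest at $y_*$ by time $\frac12$. If $y_*=0$, the constant forcing $-\varphi(0)$ does this.

Suppose $y_*>0$; the other case is symmetric. Take an integer $V>2+\max|\varphi|$. The solution $\bar h$ with constant forcing $V$ reaches $y_*$ at a time $t_3<\frac12$. It is polynomial-time computable, being the inverse of the bi-Lipschitz, piecewise analytic function $y\mapsto\int_0^ydx/(V+\varphi(x))$. Choose rationals $t_1<t_2<t_3$ so that $\bar h([t_1,t_3))$ contains no break. Put
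$$h=\bar h+f\Bigl(\frac{t-t_1}{t_2-t_1}\Bigr)(y_*-\bar h)\ \text{ on }[0,t_2],\qquad h=y_*\ \text{ on }[t_2,\tfrac12].$$
Then $a=Dh-\varphi(h)$ equals $V$ before $t_1$ and $-\varphi(y_*)$ after $t_2$. In between, $h$ stays in one analytic piece. So $a$ is polynomial-time computable and of class $\mathrm C^\infty$.

**The analytic case.** Here Friedman's construction for integration [8] suffices. We may assume $\varphi(0)=0$. Let $\#(u)$ be the number of $y\in\{0,1\}^n$ accepted by the Boolean circuit with padded description $u\in\{0,1\}^n$. This function is $\#\mathsf P$-hard.

Put $\delta=\tau^{n+2}$. For each $u$, go twice through all $y$, spending time $\tau$ on each. If $y$ is accepted, use the forcing $\pm\delta\tau^{-1}Df(t/\tau)$, with the plus sign in the first round and the minus sign in the second. Otherwise use $0$.

Between the two rounds for $u$, the integral of $a$ equals $\#(u)\delta$. It is always at most $2^n\delta$ in absolute value, and the block lasts $2^{2n+1}\tau$. So $h$ differs from the integral by $\mathrm O(2^{3n}\tau\delta)$. When $q$ is a large enough polynomial in $n$, this error is at most $\delta/8$, and the support and derivative bounds of Lemma 8 hold. Join the blocks as before, with $J=n+3$. ∎

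*Proof of Theorem 3 and of the first part of Theorem 2.* For Theorem 2, take $k_j=1$ and $d(n)=n$. For Theorem 3, take $d(n)=\lceil\sqrt{\log n}\,\rceil$ and $k_j=d(n_j)$. In both cases $J_j\le\mathrm{poly}(n_j)$. The function $u\mapsto C(u)$ is $\mathsf{PSPACE}$-hard in the first case and $\mathsf{CH}$-hard in the second.

Let $a_j$ be the block of Lemma 8 for the function $y_+^{k_j}$. Put $c_j=\tau_j^{1/2}$ and $r_j=\tau_j^{J_j}$, and define
$$\varphi(y)=\sum_jc_j\,y^{k_j}f(y/r_j-1),\qquad a(t)=\sum_jc_j\,a_j\bigl(c_j(t-2^{-n_j})\bigr).$$
The slowed blocks last at most $\tau_j^{1/4}\le2^{-n_j}$, so they remain disjoint. As before, $a$ is of class $\mathrm C^\infty$. Both sums are polynomial-time computable, since only the terms with $q_j=\mathrm O(p)$ matter at precision $2^{-p}$.

The derivatives of order at most $k_j$ of the $j$th term of $\varphi$ are bounded by $c_j2^{\mathrm{poly}(k_j)}$, because $y\le2r_j$ wherever $f(y/r_j-1)$ varies. Thus $\varphi$ is of class $\mathrm C^1$, and of class $\mathrm C^\infty$ when $k_j\to\infty$.

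Until the end of block $j$ we have $|a|\le\tau_j$, and so $|h|=\mathrm O(\tau_j)$. By (10), the terms of $\varphi$ with index less than $j$ vanish in this range, and those with index greater than $j$ add up to at most $r_j$. The $j$th term is within $2r_j$ of $c_jy_+^{k_j}$. Hence, on block $j$, the function $h$ is within $\mathrm O(r_j)$ of the slowed solution from Lemma 8. As before, it determines $C(u)$.

It remains to check the modulus in Theorem 2. Here $l_j=\log(1/r_j)=\mathrm O(n_j^{A+1})$. Take $A>\beta/(1-\beta)$ and $n_1$ large, so that $c_j\le2^{-j-l_j^\beta}$. We have $D\varphi(y)=\sum_jc_j\psi(y/r_j)$, where $\psi(x)=D(xf(x-1))$ is bounded and Lipschitz continuous. For $|x-y|\le2^{-l}$ it follows that
$$|D\varphi(x)-D\varphi(y)|=\mathrm O\Bigl(\sum_j2^{-j-l_j^\beta}\min(1,2^{l_j-l})\Bigr)=\mathrm O\bigl(2^{-l^\beta}\bigr),$$
because $l^\beta-l_j^\beta\le\max(0,l-l_j)$. ∎

### 4.4. The upper bounds

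For the first row of Table 1, Theorem 1(2) is Ko's polynomial-space bound for Lipschitz continuous equations [12]. In the second row $D\varphi$ is Lipschitz continuous, so the next lemma applies. Together with the closure property after Lemma 4, it also proves the second part of Theorem 2.

**Lemma 9.** *If $\varphi$ and $a$ are polynomial-time computable and $D\varphi$ is Hölder continuous, then the solution of (1) is polynomial-time computable with an oracle in $\mathsf{CH}_{\log}$.*

*Proof.* Let $\alpha$ be the Hölder exponent. Difference quotients compute $D\varphi$ in polynomial time. Extend $\varphi$ beyond $\pm1$ by its tangent lines. Since $a$ has a polynomial modulus of continuity, for some $M=2^{\mathrm{poly}(p)}$ the Euler sequence
$$y_0=0,\qquad y_{T+1}=y_T+\bigl(\varphi(y_T)+a(T/M)\bigr)/M$$
satisfies $|y_T-h(T/M)|\le2^{-p}$ for all $T\le M$.

Suppose that a table $(x_T)_T$ approximates $(y_T)_T$ with error $\epsilon\le1$. Put $B_T=D\varphi(x_T)$ and $A_T=\varphi(x_T)+a(T/M)-B_Tx_T$, and define
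$$x'_0=0,\qquad x'_{T+1}=x'_T+(A_T+B_Tx'_T)/M .$$
The tangent to $\varphi$ at $x_T$ misses $\varphi(y_T)$ by $\mathrm O(\epsilon^{1+\alpha})$. The discrete Grönwall inequality therefore gives $|x'_T-y_T|\le C\epsilon^{1+\alpha}$ for a constant $C$. Explicitly,
$$x'_T=\sum_{l\ge1}M^{-l}\sum_{T_1<\dots<T_l<T}A_{T_1}B_{T_2}\cdots B_{T_l}.$$
The terms with a given $l$ contribute at most $2^{\mathrm O(l)}/l!$. To obtain $x'_T$ with error $2^{-p}$, we may thus keep only $l=\mathrm O(p)$, round each term to $\mathrm{poly}(p)$ bits, and round the sum to $p+\mathrm O(1)$ bits. Each term depends on $\mathrm{poly}(p)$ bits of the old table. By Lemma 4, the new table costs three levels, whose size is the same in every round.

Choose a constant $\epsilon_0\le\frac12$ with $2C\epsilon_0^{\alpha/2}\le1$. Start from a fixed dyadic step function within $\epsilon_0/2$ of $h$. For large $p$ the initial error is at most $\epsilon_0$, and each round replaces the error bound $\epsilon$ by $\max(\epsilon^{1+\alpha/2},2^{1-p})$. After $\mathrm O(\log p)$ rounds the bound is $2^{1-p}$. The bits of the final table, with $p$ given in unary, form the required oracle. ∎

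The last lemma covers the third row and completes the proof of Theorem 1.

**Lemma 10.** *If $\varphi$ and $a$ are polynomial-time computable and $\varphi$ is analytic, then the solution of (1) is polynomial-time computable with an oracle in $\#\mathsf P$.*

*Proof.* Let $X_t$ be the operator $(\varphi(y)+a(t))\,d/dy$. For smooth $F$,
$$F(h(t))=F(h(t_0))+\int_{t_0}^t(X_{t_1}F)(h(t_1))\,dt_1 .$$
Iterating this identity from $F=\mathrm{id}$ gives
$$h(t)=\sum_{l<p}\ \int_{t_0<t_l<\dots<t_1<t}(X_{t_l}\cdots X_{t_1}\mathrm{id})(h(t_0))\,dt_l\cdots dt_1+\text{remainder}.$$
The remainder is the integral for $l=p$, with $h(t_p)$ in place of $h(t_0)$.

Choose $r\le1$ and $C$ so that $\varphi$ is holomorphic and $|\varphi+a(t)|\le C$ on the complex $r$-neighbourhood of $[-1,1]$. Apply Cauchy's estimate $l$ times, shrinking the neighbourhood by $r/l$ each time. This bounds the $l$th integrand by $2(Cl/r)^l$. The domain of integration has volume $(t-t_0)^l/l!$. So for $t-t_0\le r/(6C)$ the remainder is at most $2^{1-p}$.

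Given a sufficiently accurate approximation of $h(t_0)$, each integrand can be evaluated in polynomial time from the Taylor coefficients of $\varphi$. It also has a polynomial modulus of continuity. Each integral is therefore approximated by a Riemann sum with $2^{\mathrm{poly}(p)}$ polynomial-time computable terms, which a $\#\mathsf P$ oracle evaluates. A constant number of such time steps covers $[0,1]$. ∎

## 5. Other Versions of the Problem

The lower bounds in Theorem 1 are local. Apart from the initial steering, they use $\varphi$ only near one break. So if $\varphi$ is analytic on each side of a break at the initial value, its behaviour elsewhere is irrelevant.

Theorem 1 does not cover fractional singularities such as $\varphi(y)=|y|^{3/2}$. Lemma 9 gives the upper bound $\mathsf{CH}_{\log}$ for this function, but we have not proved a matching lower bound. Our simulation requires the trajectories that stay on one side of the break to follow a flow that continues analytically across it (Lemma 5(1)), and this fails for such $\varphi$.
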